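\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\MP}{M_{Pl}}
\newcommand{\MG}{M_{\rm GUT}}
\newcommand{\vpq}{v_{\rm PQ}}
\newcommand{\Tr}{{\rm Tr}\,}

\title{Grand unification of the Peccei-Quinn invariant NMSSM\\
from gauge symmetry alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a four-dimensional grand unified theory whose low energy limit
is the Peccei-Quinn (PQ) invariant NMSSM. It contains every operator allowed
by an anomaly-free gauge group $SU(5)\times SU(5)'\times U(1)$. The gauge
symmetry keeps one pair of Higgs doublets light to all orders, holds the
singlet tadpole at the supersymmetry breaking scale, and forbids baryon
number violation in dimensions four and five. It also implies an accidental
PQ symmetry with domain wall number one. Planck-suppressed operators shift the
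strong CP angle by about $10^{-12}$ for soft masses of 2 TeV. The charged
fields at the PQ scale fill complete $SU(5)$ multiplets. We show that, if the
PQ scale is set by a quartic superpotential whose vacua form one orbit of the
symmetry, this last property excludes both the Kim-Nilles operator and the
tadpole operator of the original model. The singlet escapes the obstruction
through a quintic superpotential term.
\end{abstract}

\section{Introduction}

In the next-to-minimal supersymmetric Standard Model (NMSSM), the Higgs
$\mu$ term is the vacuum expectation value (VEV) of a singlet $S$
\cite{review}. Such a singlet is hard to accommodate in a grand unified theory
(GUT). Heavy fields give it a large tadpole \cite{tadpole}, and a discrete
symmetry that forbids the tadpole leads to domain walls \cite{ASW}. Jeong,
Shoji and Yamaguchi \cite{JSY} showed that a Peccei-Quinn (PQ) symmetry
\cite{PQ} can cure both problems. In their model, the PQ-NMSSM, a K\"ahler
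coupling $X^{\dagger2}S/\MP$ to the axion superfield $X$ produces a tadpole of
the right size. Its Higgs sector was studied further in \cite{followup}.

The missing-partner completion given in \cite{JSY} leaves several things to
be explained. Its symmetries allow Higgs mass terms and a cubic singlet
coupling that would destroy the hierarchy, and these are omitted by hand.
Two extra pairs of doublets lie near $10^{11}$ GeV without triplet partners.
The domain wall number is six unless five or seven messenger pairs are
added. Finally, the PQ symmetry is imposed as a global symmetry, so nothing
protects it from Planck-suppressed operators \cite{quality,BS}.

Each difficulty has known remedies when taken by itself. A gauge symmetry can
protect the axion \cite{BS,gaugedPQ}. Bhattiprolu and Martin \cite{BM} found
well protected versions of the Kim-Nilles mechanism \cite{KN} and extensions
with domain wall number one, but did not embed them in a unified gauge group.
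That step is the hard one. In a single $SU(5)$, an unbroken symmetry cannot
split the doublets from the triplets \cite{nogo,Witten}. It can do so in
$SU(5)\times SU(5)$ \cite{Barr,Witten,DNS}. However, Harigaya, Ibe and Suzuki
\cite{HIS} showed by anomaly matching that, with the MSSM spectrum, a symmetry
forbidding $\mu$ must be broken at the GUT scale in that case too. They noted
that extra light multiplets would generically spoil unification, unless
completed by accidentally light partners. Models with a hypercolor group avoid
the argument \cite{hypercolor}, but their gauge couplings do not unify
automatically.

In this paper we remove all of these difficulties in one model. It has no
imposed global or discrete symmetry, its anomalies cancel without the
Green-Schwarz mechanism, and no allowed operator is omitted. Its properties
are as follows.
\begin{itemize}
\item The Standard Model (SM) lies in one $SU(5)$ subgroup. The symmetry
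that forbids $\mu$ is unbroken at the GUT scale, and the doublet-triplet
splitting holds to all orders.
\item The charged fields below the GUT scale are those of the MSSM and four
complete ${\bf 5}+{\bf\bar5}$ messenger pairs. None of them is light by
accident.
\item The singlet tadpole is of the order of the supersymmetry (SUSY) breaking
scale, to all orders in perturbation theory.
\item The PQ symmetry is accidental, is accurate enough to solve the strong CP
problem, and leaves a unique axion vacuum.
\item Matter parity is exact, and baryon number is conserved by all operators
of dimension five or less.
\end{itemize}
To our knowledge, no earlier model combines these properties. We take the
pattern of GUT breaking from \cite{Barr,Witten}, the idea of placing
messengers in different $SU(5)$ factors from \cite{Witten,DNS}, the protection
of the axion by a gauged $U(1)$ from \cite{BS}, and the saxion stabilization
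from \cite{MSY}. What is new is a selection rule that restricts how these
ingredients can be combined, and a model that satisfies it.

Section 2 derives the selection rule and presents the model below the GUT
scale. Section 3 treats the tadpole, the accuracy of the PQ symmetry and some
phenomenological consequences. The unified theory is constructed in section 4,
and section 5 summarizes the results and their limits.

\section{PQ-NMSSM with a gauged $U(1)$}

We assume that SUSY is broken in a neutral hidden sector, and write $m$ for the
common order of magnitude of the gravitino mass and the soft terms. The PQ
fields will have VEVs of order $\vpq\sim\sqrt{m\MP}$, where
$\MP=2.4\times10^{18}$ GeV. There are two small parameters,
\begin{equation}
\epsilon=\frac{\MG}{\MP}\simeq10^{-2},\qquad
\zeta=\frac{\vpq}{\MP}\simeq4\times10^{-8},
\end{equation}
for $\MG=2\times10^{16}$ GeV and $\vpq=10^{11}$ GeV.

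\subsection{A constraint from unification}
\label{sec:rule}

We first ask how $H_uH_d$ can transform in a four-dimensional GUT with the
following properties.
\begin{enumerate}
\item[(i)] The SM group lies in an $SU(5)$ subgroup of a product $G$ of simple
gauge groups. A connected abelian group $T$ of non-$R$ symmetries, gauged or
global, commutes with the SM group and is unbroken at $\MG$.
\item[(ii)] $T$ is broken by the VEVs of SM singlets $X_i$ of definite charge.
Their potential arises from a quartic superpotential, its $A$-terms, soft
masses $X^\dagger X$ and $D$-terms. Its minima form a single orbit of $T$.
\item[(iii)] Below $\MG$, the charged fields are those of the MSSM and $n$
complete ${\bf5}+{\bf\bar5}$ or ${\bf10}+\overline{\bf10}$ pairs. These have
masses linear in the $X_i$ and do not mix with $H_{u,d}$. The Yukawa matrices
of the light fermions are nonsingular and of degree zero in the $X_i$.
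\end{enumerate}
In (iii), different members of a multiplet may couple to different $X_i$.
Condition (ii) holds for the usual superpotential $X_1^3X_2/\MP$
\cite{MSY,JSY}. We now show that $T$ contains an element $\omega$ acting as
\begin{equation}
\label{omega}
\omega:\qquad X_i\to iX_i,\qquad H_uH_d\to H_uH_d .
\end{equation}

Every term of the potential in (ii) is invariant under $X_i\to iX_i$. This
map takes a minimum to a minimum, so some $\omega\in T$ multiplies all
the nonzero VEVs by $i$.

To find its action on $H_uH_d$, we use anomaly matching as in \cite{HIS}.
A generator of $T$ has the form $Q=z+t$, where $z$ commutes with $G$ and $t$ is
a generator of $G$. Let $t^a$ be the $SU(5)$ generators. In the fermion trace
$\Tr Q\{t^a,t^b\}$, the part with $t$ vanishes because $G$ is anomaly-free,
and the part with $z$ is proportional to $\delta^{ab}$. It follows that
\begin{equation}
\label{EN}
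\Tr Q\left(e^2-\tfrac83\,t_c^2\right)=0,
\end{equation}
where $e$ is the electric charge and $t_c$ is a color generator. Fermions that
are massive at $\MG$ cancel in pairs, and the SM gauginos have $Q=0$. The trace
of the bracket is $0$ for an up-type quark, $-1$ for a down-type quark, and
$+1$ for a charged lepton or Higgsino. The charge of a mass determinant is
minus the total charge of the fields in it. Thus (\ref{EN}) becomes
\begin{equation}
\label{sumrule}
Q(H_uH_d)=Q(\det{\cal M}_e)-Q(\det{\cal M}_d),
\end{equation}
where ${\cal M}_{e,d}$ are the charged lepton and down-type quark mass
matrices, including the messengers. Since $T$ is connected, $H_uH_d$ transforms
like $\det{\cal M}_e/\det{\cal M}_d$ under every element of $T$. By (iii), the
leading term of each determinant is $H_d^3$ times a homogeneous function of
the $X_i$ of degree $n$. The ratio is invariant under $\omega$, which proves
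(\ref{omega}).

The Kim-Nilles operator $X_iX_jH_uH_d$ is odd under $\omega$ and is therefore
forbidden. If $SH_uH_d$ is allowed, $S$ is invariant under $\omega$, and the
operator $X^{\dagger2}S$ is forbidden too. The completion in \cite{JSY} avoids
this conclusion by violating (iii). The lowest operators that survive are
\begin{equation}
\int d^4\theta\;X^\dagger X\left(\frac{S}{\MP},\ \frac{H_uH_d}{\MP^2}\right),
\qquad
\int d^2\theta\;X^4\left(\frac{S}{\MP^2},\ \frac{H_uH_d}{\MP^3}\right).
\end{equation}
The terms with $H_uH_d$ give $\mu\sim m^2/\MP$, which is far too small. The
terms with $S$ give a tadpole of order $m^2$. In this class of GUTs, the
singlet is what allows PQ breaking to generate a weak scale $\mu$ term.

\subsection{Model}

Below $\MG$, the gauge group is that of the SM times $U(1)_Q$, with
\begin{equation}
Q=Q_1+25\,Q_2
\end{equation}
and the charges given in table \ref{tab:low}. The messengers $\Psi_T$ and
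$\Psi_D$ have the SM quantum numbers of the triplet and the doublet in a
${\bf5}$, as do $\Psi_{0T}$ and $\Psi_{0D}$. Barred fields are in the conjugate
representations. There are also six sterile fields without VEVs, which cancel
the remaining anomalies and are described in appendix \ref{app:anomaly}.

\begin{table}[t]
\centering
\begin{tabular}{c|cccccccc}
 & $q_L,u^c,e^c$ & $d^c,\ell$ & $N$ & $\Psi_T$ & $\Psi_D$ & $\bar\Psi_T$ &
 $\bar\Psi_D$ & $\Psi_{0T},\Psi_{0D}$\\ \hline
copies & 3 & 6 & 3 & 3 & 3 & 1 & 1 & 1\\
$10\,Q_1$ & 19 & 23 & 15 & $-33$ & 7 & 63 & 23 & $-23$\\
$Q_2$ & 0 & 0 & 0 & 0 & 0 & 0 & 0 & $-1$
\end{tabular}

\bigskip
\begin{tabular}{c|ccccccc}
 & $H_u$ & $H_d$ & $S$ & $X_1$ & $Y_1$ & $X_2$ & $Y_2$\\ \hline
$10\,Q_1$ & $-38$ & $-42$ & 80 & 10 & $-30$ & 0 & 0\\
$Q_2$ & 0 & 0 & 0 & 0 & 0 & 1 & $-3$
\end{tabular}
\caption{Fields below the GUT scale. Those in the upper part are odd under
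matter parity, which is derived in section \ref{sec:UV}.}
\label{tab:low}
\end{table}

No singlet is neutral, and no two fields in conjugate SM representations have
opposite $Q$. Hence the superpotential has no linear or quadratic term. Besides
the quark, lepton and neutrino Yukawa couplings, its important terms are
\begin{align}
\label{W}
W={}&\lambda SH_uH_d+\frac{\kappa}{\MP^2}SX_1Y_1^3
+\sum_{i=1,2}\frac{\xi_i}{\MP}X_i^3Y_i+Y_1NN
+Y_1(\Psi_T\bar\Psi_T+\Psi_D\bar\Psi_D)\nonumber\\
&+\epsilon\,(X_1\Psi_Td^c+Y_1\Psi_D\ell)+X_2(\Psi_{0T}d^c+\Psi_{0D}\ell).
\end{align}
Generic coefficients and flavor indices are understood. The factor $\epsilon$
will follow from the unified theory.

The triplet and doublet mass matrices are both $4\times7$ and have rank four,
so three families remain light. The messenger masses are of order
\begin{equation}
\label{messenger}
\text{triplets:}\quad \epsilon X_1,\ \epsilon X_1,\ Y_1,\ X_2;\qquad\quad
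\text{doublets:}\quad \epsilon Y_1,\ \epsilon Y_1,\ Y_1,\ X_2 .
\end{equation}
For $|X_1|\sim|Y_1|$ these are four complete multiplets, and the unification
of the MSSM couplings is preserved at leading logarithmic order. The sum rule
(\ref{sumrule}) holds because $H_uH_d$ and $(Y_1/X_1)^2$ both have charge $-8$.
The anomaly of the Higgsinos is thus matched by messengers whose doublets and
triplets are all protected by $U(1)_Q$. This is how the argument of \cite{HIS}
is evaded.

Since $Q_2$ is an integer, a gauge invariant operator has
\begin{equation}
\label{k}
(Q_1,Q_2)=k\,(25,-1),\qquad k\in\mathbb Z .
\end{equation}
No field has $|Q_1|>8$, so operators of low dimension have $k=0$ and conserve
$Q_1$ and $Q_2$ separately. The extra $U(1)$ is the PQ symmetry, and $Q_{1,2}$
generate the group $T$ of section \ref{sec:rule}.

\subsection{Vacuum structure and domain walls}

Consider the potential of $X_i$ and $Y_i$, first without soft scalar masses.
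The $F$-terms and the $A$-terms $A_i\xi_iX_i^3Y_i/\MP+{\rm h.c.}$ combine with
the $D$-term into
\begin{align}
V&=\sum_{i=1,2}\left[\frac{|\xi_i|^2}{\MP^2}|X_i|^6-\frac{|A_i|^2}{9}|X_i|^2
+\left|\frac{3\xi_i}{\MP}X_i^2Y_i+\frac13A_i^*X_i^*\right|^2\right]
+\frac{g_Q^2}{2}D^2,\nonumber\\
D&=|X_1|^2-3|Y_1|^2+25\left(|X_2|^2-3|Y_2|^2\right).
\end{align}
Minimizing the first two terms fixes $|X_i|$, and setting the square to zero
fixes $Y_i$ for a given $X_i$. One finds
\begin{equation}
\label{vev}
|X_i|^2=3|Y_i|^2=\frac{|A_i|\MP}{3\sqrt3\,|\xi_i|}.
\end{equation}
Here $D=0$ as well, so these are the global minima of $V$. They form one
orbit of $T$, labeled by $\theta_i=\arg X_i$, and the Hessian is positive in the
transverse directions. With soft masses included, $V$ still grows at large
fields: the $D$-term lifts the directions with $|Y|\gg|X|$, and $|X_i|^6$ lifts
all the others. The minima therefore remain a single orbit for sufficiently
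small soft masses squared of either sign. For instance, $A_i=2$ TeV and
$\xi_i=0.1$ give $|X_i|\simeq10^{11}$ GeV.

The QCD anomalies are the sums of the charges of all color triplets and
antitriplets:
\begin{equation}
\sum Q_1=\frac{9\cdot19+6\cdot23-3\cdot33+63-23}{10}=25,\qquad \sum Q_2=-1 .
\end{equation}
The QCD potential thus fixes the angle $25\theta_1-\theta_2$ modulo $2\pi$.
Its minima lie on the single circle $\theta_2=25\theta_1+{\rm const}$, which is
an orbit of the gauged $U(1)_Q$. Hence the axion vacuum is unique:
\begin{equation}
N_{\rm DW}=1 .
\end{equation}
The kinetic terms of the phases are $\frac12f_i^2(\partial\theta_i)^2$ with
$f_i^2=2|X_i|^2+18|Y_i|^2$. Removing the gauge direction gives the axion decay
constant
\begin{equation}
\frac1{F_a^2}=\frac{625}{f_1^2}+\frac1{f_2^2},
\end{equation}
and $F_a\simeq10^{10}$ GeV in the example above.

No axion domain wall is topologically stable. A string around which
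$\theta_2$ winds once bounds one wall. If $X_1$ takes its VEV before the end of
inflation and $X_2$ afterwards, only these strings are present, and the network
collapses in the usual way \cite{walls}. A string around which $\theta_1$ winds
once bounds 25 walls. If such strings also form after inflation, the collapse
is a dynamical question \cite{network} that we do not address.

\section{Low energy theory}

\subsection{Effective theory below the PQ scale}

We now show that no operator or loop generates a large tadpole. The gauge
charges of $X_1,Y_1,X_2,Y_2$ are $1,-3,25,-75$, all equal to one modulo four,
and $S$ has charge 8. The element (\ref{omega}) is therefore the gauge
transformation $\omega=e^{i\pi Q/2}$.

In the superpotential, $\omega$ requires $S$ to be multiplied by a number of PQ
fields divisible by four. The only quartic monomial of charge $-8$ is
$X_1Y_1^3$. The messengers and $N$ are odd under matter parity, so integrating
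them out adds no term of this kind. Nor does the exchange of GUT fields
enhance $\kappa$, as we check in section \ref{sec:UV}.

The K\"ahler potential needs more care. There is no supersymmetric mass
parameter below $\MG$, so the part linear in $S$ has an expansion
\begin{equation}
K_{\rm eff}\supset S\left(k_1+\frac{k_2}{\MG}+\cdots\right)+{\rm h.c.}
\end{equation}
Up to logarithms, $k_n$ is a homogeneous function of degree $n$ in the PQ fields
and their conjugates. It need not be a polynomial, because the messenger masses
depend on these fields. For example, $k_1=|X_1|(Y_1/X_1)^2$ is gauge invariant,
and would give a disastrous tadpole of order $m\vpq$.

However, $k_1$ is generated by the renormalizable interactions alone. The
renormalizable superpotential is cubic. To all orders in perturbation theory,
these interactions thus respect the $R$ symmetry under which every chiral
superfield has charge $2/3$. Consequently, a common rotation of the PQ fields
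by $e^{i\alpha}$ multiplies $k_1$ by $e^{-i\alpha}$. At $\alpha=\pi/2$ this
rotation is $\omega$, under which $k_1$ must be invariant. We conclude that
\begin{equation}
k_1=0 .
\end{equation}
The argument is unchanged when the couplings are promoted to SUSY breaking
spurions. Terms with covariant derivatives on the spurions carry at least one
more factor of $m/\vpq$ and are harmless.

No product of two PQ fields or their conjugates has charge $-8$, so $k_2$ can
arise only from loops. Its contribution to the tadpole is at most of order
$m\vpq^2/(16\pi^2\MG)\sim m^2$, and the higher $k_n$ contribute less. Divergent
supergravity graphs renormalize local gauge invariant operators, all of which
are already included.

The same two symmetries exclude $S^2$ and $H_uH_d$ from $K_{\rm eff}$ at
zeroth order in $1/\MG$. In the superpotential, $S^2$, $S^3$ and $H_uH_d$ need
at least four PQ fields and are negligible. The effective theory is therefore
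\begin{equation}
\label{Weff}
W_{\rm eff}=\lambda SH_uH_d+m_0^2S,\qquad
V\supset-B_\kappa m_0^2S+{\rm h.c.},\qquad m_0\sim B_\kappa\sim m .
\end{equation}
At tree level, and at the point (\ref{vev}),
\begin{equation}
|m_0^2|=\frac{|\kappa|\,|A_1|^2}{81\sqrt3\,|\xi_1|^2},\qquad
B_\kappa=\frac43A_1-A_\kappa .
\end{equation}
Here $A_\kappa$ is the $A$-parameter of the $\kappa$ term, and we used
$\partial W/\partial\phi=-A_1^*\phi^*/3$ for $\phi=X_1,Y_1$. In our example,
$|m_0|=1.7$ TeV for $\kappa=1$. Equation (\ref{Weff}) is precisely the low
energy theory of \cite{JSY}, whose Higgs sector is that of the nMSSM
\cite{nMSSM}.

\subsection{Accuracy of the PQ symmetry}
\label{sec:quality}

The PQ symmetry is broken by the operators with $k\neq0$ in (\ref{k}), whether
they come from gravity or from small instantons. We include all of them, with
coefficients of order one in Planck units. To estimate their effects, give
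weight 1 to $X_i$ and $Y_i$, and weight 2 to $S$, $H_u$ and $H_d$, whose VEVs
are at most of order $m\sim\zeta^2\MP$. A monomial of total weight $w$ then
contributes
\begin{equation}
\label{deltaV}
\delta V\sim m^2\MP^2\,\zeta^{w}\quad\text{from }K,\qquad
\delta V\sim m\MP^3\,\zeta^{w}\sim m^2\MP^2\,\zeta^{w-2}\quad\text{from }W .
\end{equation}
We claim that every PQ violating monomial satisfies
\begin{equation}
\label{weights}
w\geq8\quad\text{in }K,\qquad w\geq10\quad\text{in }W .
\end{equation}

Write $w=w_1+w_2$, where $w_2$ counts the fields $X_2$ and $Y_2$ and their
conjugates. Each unit of $w_1$ carries $|Q_1|\leq4$, so $|Q_1|\geq25$ requires
$w_1\geq7$. Since $Q_2\neq0$, we also have $w_2\geq1$. This proves the first
inequality. For a holomorphic monomial there are three cases. If $k<0$, each
unit of weight carries $Q_1\geq-3$, so $w_1\geq9$. If $k=1$, the charge $Q_2=-1$
needs at least the three fields $X_2^2Y_2$, so $w_2\geq3$. If $k\geq2$, then
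$w_1\geq13$. This proves the second inequality.

Up to conjugation, the monomials that saturate (\ref{weights}) are
\begin{equation}
\label{leading}
K\supset\frac{S^2Y_1^{\dagger3}X_2^\dagger}{\MP^4},\quad
\frac{S^3X_1X_2^\dagger}{\MP^3};\qquad
W\supset\frac{S^3X_1X_2^2Y_2}{\MP^4}.
\end{equation}
Each gives $\delta V\sim m^4\zeta^4$. Dividing by the topological
susceptibility of QCD, $(75.5\ {\rm MeV})^4$ \cite{QCDaxion}, we obtain
\begin{equation}
\label{theta}
\delta\bar\theta\sim10^{-12}\left(\frac{m}{2\ {\rm TeV}}\right)^4
\left(\frac{\vpq}{10^{11}\ {\rm GeV}}\right)^4 .
\end{equation}
The experimental bound $|\bar\theta|\lesssim10^{-10}$ is met for $m$ up to about
5 TeV at this value of $\vpq$. In appendix \ref{app:threshold} we check that
neither GUT thresholds nor one-loop messenger thresholds increase this
estimate.

\subsection{Phenomenological aspects}

An operator that violates baryon number contains three color triplets or three
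antitriplets. All colored fields in table \ref{tab:low} are odd under matter
parity, so the lowest candidates are quartic superpotential terms. Those with
three triplets are
\begin{equation}
q_Lq_Lq_L\ell,\quad q_Lq_L\Psi_TN,\quad q_L\Psi_T\Psi_T\Psi_D,\quad
\Psi_T\Psi_T\Psi_Te^c ,
\end{equation}
with $Q=8,\,2,\,-4,\,-8$. Replacing $\ell$ by $\bar\Psi_D$ does not change $Q$,
and replacing a $\Psi$ by $\Psi_0$ lowers it by at least 24. Operators with
three antitriplets are completed by $e^c$ or $N$ and have $Q\geq8$. None of
these is gauge invariant, so proton decay starts at dimension six.

The term $Y_1NN$ implements the see-saw mechanism at the PQ scale. The light
$d^c$ and $\ell$ are null vectors of two independent matrices in (\ref{W}), so
the unwanted $SU(5)$ relation between down-type quark and charged lepton masses
does not hold. By (\ref{EN}), the ratio of the electromagnetic and color
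anomalies of the axion is $E/N=8/3$. It is 2 in the minimal Kim-Nilles models,
where the coupling to photons nearly cancels \cite{BM}.

The Higgs and neutralino sectors are those analyzed in \cite{JSY}. In particular,
there is a light singlino-like neutralino of mass
$\lambda^2v^2\sin2\beta/\mu_{\rm eff}$ for $\lambda v\ll\mu_{\rm eff}$, where
$v=174$ GeV and $\mu_{\rm eff}=\lambda\langle S\rangle$. The constraints from
invisible decays and from its relic abundance carry over.

\section{UV completion}
\label{sec:UV}

The unified gauge group is $SU(5)\times SU(5)'\times U(1)_z$, and the fields are
listed in table \ref{tab:UV}. All anomalies cancel, as shown in appendix
\ref{app:anomaly}. We take the most general Lagrangian, with the mass
parameters of the superpotential of order $\MG$.

\begin{table}[t]
\centering
\begin{tabular}{ccc|ccc}
field & representation & $10z$ & field & representation & $10z$\\ \hline
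$\Sigma$ & $({\bf24},{\bf1})$ & 0 &
$3\times{\bf10}_M$ & $({\bf10},{\bf1})$ & 19\\
$\Sigma'$ & $({\bf1},{\bf24})$ & 0 &
$6\times{\bf\bar5}_M$ & $({\bf\bar5},{\bf1})$ & 23\\
$\Phi_3,\Phi_2$ & $({\bf5},{\bf\bar5})$ & $-16,\ 24$ &
$3\times N$ & $({\bf1},{\bf1})$ & 15\\
$\bar\Phi_3,\bar\Phi_2$ & $({\bf\bar5},{\bf5})$ & $16,\ -24$ &
$3\times\Psi$ & $({\bf1},{\bf5})$ & $-17$\\
$H_0,H_1,H_2$ & $({\bf5},{\bf1})$ & $-38,\ 2,\ 42$ &
$\bar\Psi$ & $({\bf1},{\bf\bar5})$ & 47\\
$\bar H_0,\bar H_1$ & $({\bf1},{\bf\bar5})$ & $22,\ -18$ &
$\Psi_0$ & $({\bf5},{\bf1})$ & $-273$\\
$\bar H_2$ & $({\bf\bar5},{\bf1})$ & $-42$ & & &\\
$S,X_1,Y_1$ & $({\bf1},{\bf1})$ & $80,\ 10,\ -30$ & & &\\
$X_2,Y_2$ & $({\bf1},{\bf1})$ & $250,\ -750$ & & &
\end{tabular}
\caption{Fields of the unified theory, apart from the sterile singlets of
appendix \ref{app:anomaly}.}
\label{tab:UV}
\end{table}

The superpotential of the symmetry breaking sector is
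\begin{align}
\label{WGUT}
W={}&\frac M2\Tr\Sigma^2+\frac h3\Tr\Sigma^3
+\frac{M'}2\Tr\Sigma'^2+\frac{h'}3\Tr\Sigma'^3\nonumber\\
&+\sum_{r=2,3}\Tr\bar\Phi_r\left(M_r\Phi_r+a_r\Sigma\Phi_r
+a'_r\Phi_r\Sigma'\right)
+\frac{c\,\Phi_3^3\Phi_2^2+\bar c\,\bar\Phi_3^3\bar\Phi_2^2}{\MP^2}+\cdots,
\end{align}
where the quintic terms are contracted with two antisymmetric tensors. Let
$P_3$ and $P_2$ project on the first three and the last two indices, and let
$y=2P_3-3P_2$. Appendix \ref{app:mass} shows that, for generic couplings, there
is a supersymmetric vacuum
\begin{equation}
\label{GUTvev}
\Sigma=\sigma y,\qquad \Sigma'=\sigma'y,\qquad
\Phi_r=v_rP_r,\qquad \bar\Phi_r=\bar v_rP_r .
\end{equation}
In it, every uneaten component of these fields has a mass of order $\MG$,
except for one neutral singlet of mass $\epsilon^2\MG\gtrsim\vpq$. The couplings
of that singlet to light fields are suppressed by $1/\MG$. Its exchange is thus
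of second order in $1/\MG$ and does not affect $k_1$ or $k_2$.

The VEVs preserve the SM subgroup of the diagonal $SU(5)$. The three SM gauge
couplings are therefore equal at tree level, with
$\alpha_{\rm GUT}^{-1}=\alpha^{-1}+\alpha'^{-1}$. They also preserve
\begin{equation}
Q=z-\tfrac45\,y',
\end{equation}
where $y'$ is the generator $y$ of $SU(5)'$. Indeed, the triplet and the doublet
of an $SU(5)'$ antifundamental have $Q=z+8/5$ and $Q=z-12/5$, which vanish for
$\Phi_3$ and $\Phi_2$, respectively. For a fundamental the shifts have the
opposite sign. Applying this rule to the right half of table \ref{tab:UV} gives
the upper part of table \ref{tab:low}.

For the Higgs multiplets, the values of $10\,Q$ are
\begin{equation}
\label{Higgscharges}
\begin{array}{c|cccccc}
 & H_0 & H_1 & H_2 & \bar H_0 & \bar H_1 & \bar H_2\\ \hline
\text{triplet} & -38 & 2 & 42 & 38 & -2 & -42\\
\text{doublet} & -38 & 2 & 42 & -2 & -42 & -42
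\end{array}
\end{equation}
and the renormalizable mass terms are, up to coefficients,
\begin{equation}
W=\bar H_0\bar\Phi_3H_0+\bar H_1\bar\Phi_3H_1
+\bar H_0\bar\Phi_2H_1+\bar H_1\bar\Phi_2H_2+\bar H_2(M_H+\Sigma)H_2 .
\end{equation}
With rows $\bar H_j$ and columns $H_j$, the triplet and doublet mass matrices are
\begin{equation}
{\cal M}_T=\begin{pmatrix}\bar v_3&0&0\\0&\bar v_3&0\\0&0&M_H+2\sigma\end{pmatrix},
\qquad
{\cal M}_D=\begin{pmatrix}0&\bar v_2&0\\0&0&\bar v_2\\0&0&M_H-3\sigma\end{pmatrix}.
\end{equation}
By (\ref{Higgscharges}), every vanishing entry carries nonzero $Q$. It remains
zero for as long as $U(1)_Q$ is unbroken, whatever higher dimensional operators
are added. Thus all the triplets are heavy, and exactly one pair of doublets
is massless. The field $H_u$ is the doublet of $H_0$, and $H_d$ is an order one
mixture of the doublets of $\bar H_1$ and $\bar H_2$.

The couplings of section 2 descend from the gauge invariant operators
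\begin{align}
W={}&SH_0\bar H_2+{\bf10}_M{\bf10}_MH_0+{\bf10}_M{\bf\bar5}_M\bar H_2
+N{\bf\bar5}_MH_0+Y_1NN\nonumber\\
&+Y_1\Psi\bar\Psi+X_2{\bf\bar5}_M\Psi_0
+\frac1{\MP}{\bf\bar5}_M\left(X_1\Phi_3+Y_1\Phi_2\right)\Psi ,
\end{align}
together with the singlet terms in (\ref{W}). The last operator supplies the
factor $\epsilon$ in (\ref{messenger}), while $\lambda$ and the top Yukawa
coupling are unsuppressed.

It remains to check that $\kappa$ and $\xi_i$ are not enhanced by the exchange
of heavy singlets. An $SU(5)\times SU(5)'$ invariant made of the fields in
(\ref{WGUT}) has a charge divisible by four, and one of charge $-8$ needs at
least four fields. By $\omega$, the PQ fields couple to such invariants only in
groups of four. Every superpotential vertex joining the two sectors is thus
suppressed by at least $\MP^{-2}$, and by $\MP^{-3}$ if it contains PQ fields.
Graphs with two or more such vertices are negligible.

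Finally, matter parity is part of the gauge group. Let $p$ and $p'$ be the net
numbers of fundamental indices of a field under $SU(5)$ and $SU(5)'$. The
combination $z-(p-p')/5$ is an integer in the left half of table \ref{tab:UV},
and a half-odd integer in the right half. The product of $e^{2\pi iz}$ with
the corresponding center elements is therefore matter parity, and none of the
VEVs breaks it.

\section{Conclusions}

We have shown that the PQ-NMSSM follows from a four-dimensional GUT with
generic couplings and no symmetry other than an anomaly-free gauge symmetry.
A single $U(1)$, unbroken down to the PQ scale, splits the doublets from the
triplets, controls the singlet tadpole, protects the axion and removes proton
decay through operators of dimension four and five. The axion vacuum is unique,
and the messengers fill complete multiplets. Under the conditions of section
\ref{sec:rule}, the Kim-Nilles operator cannot be part of such a theory, which
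gives a new reason for introducing the singlet.

The construction has its limits. The GUT scale and the hierarchy of Yukawa
couplings are inputs, and the $U(1)$ charges are large. The estimate
(\ref{theta}) rests on the usual power counting, and we have checked the
messenger corrections to it only at one loop. The one-loop Landau poles can lie
above $\MP$, but the couplings are no longer small there (appendix
\ref{app:RG}). We have also not studied the thermal history, which decides
which strings form and how many singlinos survive.

\appendix

\section{Vacuum and mass matrices of the GUT sector}
\label{app:mass}

We start from the renormalizable part of (\ref{WGUT}). For the configuration
(\ref{GUTvev}), the $F$-terms vanish if
\begin{align}
M_3+2(a_3\sigma+a_3'\sigma')&=0, &
a_3w_3-a_2w_2&=5\sigma(h\sigma-M),\nonumber\\
M_2-3(a_2\sigma+a_2'\sigma')&=0, &
a_3'w_3-a_2'w_2&=5\sigma'(h'\sigma'-M'),
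\label{Fterms}
\end{align}
where $w_r=v_r\bar v_r$. If $\Delta=a_3a_2'-a_2a_3'\neq0$, the equations on the
left determine $\sigma$ and $\sigma'$, and those on the right then determine
$w_{2,3}$. All four are generically nonzero. The $D$-terms of the three gauge
factors impose the single condition
$|v_3|^2-|\bar v_3|^2=|v_2|^2-|\bar v_2|^2$. It can always be met by the
complexified gauge transformation $v_3\to t^2v_3$, $v_2\to t^{-3}v_2$ at fixed
$w_r$.

Divide $\Phi_r$ into blocks $(ij)$ with $i,j\in\{3,2\}$. The mass that pairs a
block with its conjugate in $\bar\Phi_r$ is $M_r+a_r\sigma y_i+a_r'\sigma'y_j$,
where $y_3=2$ and $y_2=-3$. By (\ref{Fterms}), these masses are
\begin{equation}
\begin{array}{c|cccc}
 & (33) & (32) & (23) & (22)\\ \hline
\Phi_3 & 0 & -5a_3'\sigma' & -5a_3\sigma & 5M_3/2\\
\Phi_2 & 5M_2/3 & 5a_2\sigma & 5a_2'\sigma' & 0
\end{array}
\end{equation}
The blocks $\Phi_3^{(22)}$ and $\Phi_2^{(33)}$ mix with nothing else and are
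massive.

The $({\bf3},{\bf2})$ components and their conjugates form two separate
$3\times3$ systems. The first consists of $\Sigma$, $\Phi_3^{(23)}$ and
$\Phi_2^{(32)}$ and their conjugate blocks. The submatrix of the $\Phi$ fields is
${\rm diag}(-5a_3\sigma,5a_2\sigma)$, so the rank is at least two. The remaining
mode is the Goldstone multiplet eaten by the $SU(5)$ gauge bosons. The second
system consists of $\Sigma'$, $\Phi_3^{(32)}$ and $\Phi_2^{(23)}$, and the same
argument applies.

Of the two color octets $\phi$ and $\bar\phi$ in $\Phi_3^{(33)}$ and its
conjugate block, one combination is eaten. The combination
$\bar v_3\phi+v_3\bar\phi$ and the octets of $\Sigma$ and $\Sigma'$ have the
Hessian
\begin{equation}
\begin{pmatrix}0&a_3&a_3'\\a_3&M+4h\sigma&0\\a_3'&0&M'+4h'\sigma'\end{pmatrix}.
\end{equation}
Its determinant is $-a_3^2(M'+4h'\sigma')-a_3'^2(M+4h\sigma)$. This is
generically nonzero, since $\sigma$ and $\sigma'$ do not depend on $M$ and $M'$.
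For the weak triplets, replace $a_3,a_3'$ by $a_2,a_2'$ and the factor 4 by $-6$.

Six neutral singlets remain. In the variables $(\sigma,\sigma',w_3,w_2)$ the
superpotential is linear in $w_r$, and the determinant of its Hessian is
proportional to $\Delta^2$. So four singlets are massive, and a fifth is eaten.
The last one is $b=v_3^3v_2^2$. Invariance under the center of $SU(5)$ implies
that $W$ depends on $b$ first through the quintic terms,
\begin{equation}
W\propto\frac1{\MP^2}\left(c\,b+\bar c\,\frac{w_3^3w_2^2}{b}\right).
\end{equation}
This has nondegenerate critical points at $b^2=\bar c\,w_3^3w_2^2/c$, where the
singlet has a mass of order $\epsilon^2\MG$.

The other higher dimensional operators are small perturbations of a critical
point that is nondegenerate up to gauge transformations. They shift the six
neutral fields slightly. They cannot generate terms linear in any other field,
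because all the others are charged under the SM group or under $U(1)_Q$.

\section{Anomaly cancellation}
\label{app:anomaly}

The adjoints and bifundamentals form a real representation of the full gauge
group and do not contribute. The cubic anomalies of $SU(5)$ and $SU(5)'$ are
$3-6+3-1+1=0$ and $-2+3-1=0$. The mixed anomalies with $U(1)_z$ are proportional
to
\begin{align}
SU(5)^2:&\quad 9\cdot19+6\cdot23+(-38+2+42)-42-273=0,\nonumber\\
SU(5)'^2:&\quad 22-18-3\cdot17+47=0 .
\end{align}
For the fields in table \ref{tab:UV}, the tens, the five-plets and the singlets
give, in this order,
\begin{align}
10\sum z&=570-855-395=-680,\nonumber\\
10^3\sum z^3&=205770-101171895-405753875=-506720000 .
\end{align}
We add singlets $n_1,\dots,n_6$ with charges
\begin{equation}
34+u_0,\quad 34-u_0,\quad u_1+u_2+u_3,\quad u_1-u_2-u_3,\quad
u_2-u_3-u_1,\quad u_3-u_1-u_2 .
\end{equation}
These sum to 68, and their cubes sum to $78608+204u_0^2+24u_1u_2u_3$. The
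gravitational and cubic anomalies therefore vanish if
\begin{equation}
2u_1u_2u_3=35676-17u_0^2 .
\end{equation}
Any nonzero rational $u_{0,1,2}$ give a rational solution.

Since $u_3$ is not an affine function of $u_{0,1,2}$, we can choose the solution
so that no nontrivial integer combination of the four $u$'s, with coefficients
below any given bound, lies in $\mathbb Z/10$. In a bounded region this excludes
only finitely many algebraic surfaces. Up to any given order, the new fields
then appear only through $n_j^\dagger n_j$, the neutral product $n_3n_4n_5n_6$,
and $n_1n_2$. They have no renormalizable superpotential couplings and no
tadpoles, and we take their soft masses squared to be positive.

We assign $(Q_1,Q_2)=(-7,3)$ to $n_1n_2$. In an operator with at most five
fields, its charge 68 can be compensated by the fields of table \ref{tab:UV}
only through $Y_2$ times a pair with $(Q_1,Q_2)=(7,0)$. Such an operator
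conserves the PQ charge.

\section{Threshold corrections to the axion potential}
\label{app:threshold}

Heavy fields could replace powers of $\MP$ in (\ref{deltaV}) by a smaller
scale. We examine the GUT scale and the PQ scale in turn.

In the unified theory, define $Q_1=z-25Q_2$, where $Q_2=1,-3,-1$ for
$X_2,Y_2,\Psi_0$ and $Q_2=0$ for the rest of table \ref{tab:UV}. On gauge
invariant operators this agrees with the earlier definition. Apart from $S$, all
fields have $-4.2\leq Q_1\leq4.7$. Take a PQ violating operator, conjugated if
necessary so that $k>0$. It contains one of $X_2^\dagger$, $Y_2$, $\Psi_0$, all
of which have $Q_1\leq0$. At least four more fields are needed to reach
$Q_1\geq25$.

An operator with exactly five fields cannot be antiholomorphic, since
$4\times4.2<25$. If it is holomorphic, all of the other four fields have
positive $Q_1$ and hence $Q_2=0$. Then $Y_2$ would require $Q_1=75$, which is out
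of reach. With $\Psi_0$, the other fields must supply $Q_1=27.3$. That requires
$S^3$ and a field of charge $3.3$, which does not exist. Thus a PQ violating
operator has at least five fields in $K$ and six in $W$, and is suppressed by at
least $\MP^{-3}$.

After the GUT fields are integrated out, the coefficient of a monomial with $n$
fields can therefore exceed its Planck-suppressed value by at most
$\epsilon^{5-n}$ in $K$ and $\epsilon^{6-n}$ in $W$.\footnote{The propagator of
$b$ is larger by $\epsilon^{-2}$. This is more than compensated, because its
superpotential couplings to the light singlets involve five bifundamentals.}
For the operators (\ref{leading}) this factor is at most $1/\epsilon$. Reaching
it requires a graph with only one Planck-suppressed vertex. The light singlets
have no renormalizable vertex with a single heavy singlet, so such a graph has a
loop, and $1/(16\pi^2\epsilon)\lesssim1$. For the other operators, note that $w$
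has the parity of $Q_1+Q_2=24k$ and is even. They have $w\geq10$ in $K$ or
$w\geq12$ in $W$, and $n\leq w$. Relative to (\ref{leading}), they contribute at
most $\zeta^2\epsilon^{-6}\lesssim10^{-2}$.

At the PQ scale, a one-loop graph involves an operator bilinear in the
parity-odd fields. Neglecting the Higgs doublet VEVs, the charged SM invariant
bilinears have
\begin{align}
\text{holomorphic:}\quad&(Q_1,Q_2)=(-1,0),\ (3,0),\ (0,-1),\ (4,-1),\nonumber\\
\text{mixed:}\quad&(Q_1,Q_2)=\pm(4,0),\ \pm(1,-1),\ \pm(3,1).
\end{align}
In a PQ violating operator, the bilinear is thus multiplied by a monomial with
$|Q_1|\geq21$, which has $w\geq6$. If the operator is in $K$, the loop supplies
$\vpq^2/\MP^2=\zeta^2$. If it is in $W$, the loop gives a K\"ahler term with one
extra power of $\zeta$. In that case $w\geq7$: the only holomorphic monomial
with $w=6$ and $|Q_1|\geq21$ is $S^3$, and it would need a holomorphic bilinear
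of charge $(1,-1)$. In both cases $\delta V\lesssim m^2\MP^2\zeta^8$, in
agreement with section \ref{sec:quality}.

\section{RG running of the gauge couplings}
\label{app:RG}

The MSSM gives $\alpha^{-1}_{\rm GUT}\simeq25$. Two messenger pairs at
$10^{11}$ GeV and two at $10^9$ GeV reduce this to
\begin{equation}
\alpha^{-1}+\alpha'^{-1}\simeq
25-\frac{2\ln(2\times10^5)+2\ln(2\times10^7)}{2\pi}\simeq15.8 .
\end{equation}
Above $\MG$, the one-loop equations are $d\alpha^{-1}/d\ln\mu=-b_5/2\pi$ and
$d\alpha'^{-1}/d\ln\mu=-b_5'/2\pi$, with
\begin{equation}
b_5=-15+5+10+\tfrac92+\tfrac{11}2=10,\qquad b_5'=-15+5+10+3=3 .
\end{equation}
Between $\MG$ and $\MP$, the inverse couplings decrease by 7.6 and 2.3. For
example, $(\alpha^{-1},\alpha'^{-1})=(10.6,5.2)$ at $\MG$ becomes $(3.0,2.9)$ at
$\MP$. The $U(1)_z$ coupling is a free parameter, and can be taken small enough
that its running is negligible.

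Higher loops depend on the couplings in (\ref{WGUT}) and matter in the last
decade below $\MP$. They may lower the cutoff to a few times $10^{17}$ GeV. The
symmetry arguments of this paper do not depend on the value of the cutoff. At
fixed $m$ and $\xi_i$, the estimate (\ref{theta}) scales as its inverse square,
and for $m=2$ TeV it reaches the experimental bound at a cutoff of about
$3\times10^{17}$ GeV.

\begin{thebibliography}{99}

\bibitem{review}
U.~Ellwanger, C.~Hugonie and A.~M.~Teixeira, Phys.\ Rept.\ {\bf 496} (2010) 1.

\bibitem{tadpole}
H.~P.~Nilles, M.~Srednicki and D.~Wyler, Phys.\ Lett.\ B {\bf 124} (1983) 337;
J.~Bagger and E.~Poppitz, Phys.\ Rev.\ Lett.\ {\bf 71} (1993) 2380.

\bibitem{ASW}
S.~A.~Abel, S.~Sarkar and P.~L.~White, Nucl.\ Phys.\ B {\bf 454} (1995) 663.

\bibitem{JSY}
K.~S.~Jeong, Y.~Shoji and M.~Yamaguchi,
{\it Peccei-Quinn invariant extension of the NMSSM}, arXiv:1112.1014.

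\bibitem{PQ}
R.~D.~Peccei and H.~R.~Quinn, Phys.\ Rev.\ Lett.\ {\bf 38} (1977) 1440.

\bibitem{followup}
K.~S.~Jeong, Y.~Shoji and M.~Yamaguchi, arXiv:1205.2486;
K.~J.~Bae, K.~Choi, E.~J.~Chun, S.~H.~Im, C.~B.~Park and C.~S.~Shin,
arXiv:1208.2555.

\bibitem{quality}
M.~Kamionkowski and J.~March-Russell, Phys.\ Lett.\ B {\bf 282} (1992) 137;
R.~Holman et al., Phys.\ Lett.\ B {\bf 282} (1992) 132.

\bibitem{BS}
S.~M.~Barr and D.~Seckel, Phys.\ Rev.\ D {\bf 46} (1992) 539.

\bibitem{gaugedPQ}
H.~Fukuda, M.~Ibe, M.~Suzuki and T.~T.~Yanagida, arXiv:1703.01112;
K.~S.~Babu, B.~Dutta and R.~N.~Mohapatra, arXiv:2412.21157;
K.~S.~Babu, S.~C.~Chandrasekar and Z.~Tavartkiladze, arXiv:2602.24253;
J.~Davighi, A.~Greljo and X.~Ponce D\'iaz, arXiv:2609.01712;
L.~Di Luzio, S.~Di Valeriano, M.~Nardecchia and E.~Nardi, arXiv:2609.16110.

\bibitem{BM}
P.~N.~Bhattiprolu and S.~P.~Martin,
{\it High-quality axions in solutions to the $\mu$ problem}, arXiv:2106.14964.

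\bibitem{KN}
J.~E.~Kim and H.~P.~Nilles, Phys.\ Lett.\ B {\bf 138} (1984) 150.

\bibitem{nogo}
M.~W.~Goodman and E.~Witten, Nucl.\ Phys.\ B {\bf 271} (1986) 21;
M.~Fallbacher, M.~Ratz and P.~K.~S.~Vaudrevange, arXiv:1109.4797.

\bibitem{Witten}
E.~Witten, {\it Deconstruction, $G_2$ holonomy, and doublet-triplet splitting},
hep-ph/0201018.

\bibitem{Barr}
S.~M.~Barr, Phys.\ Rev.\ D {\bf 55} (1997) 6775.

\bibitem{DNS}
M.~Dine, Y.~Nir and Y.~Shadmi,
{\it Product groups, discrete symmetries, and grand unification},
hep-ph/0206268.

\bibitem{HIS}
K.~Harigaya, M.~Ibe and M.~Suzuki,
{\it Mass-splitting between haves and have-nots: symmetry vs.\ grand unified
theory}, arXiv:1505.05024.

\bibitem{hypercolor}
T.~Yanagida, hep-ph/9409329;
J.~L.~Evans, M.~Ibe and T.~T.~Yanagida, arXiv:2009.11448.

\bibitem{MSY}
H.~Murayama, H.~Suzuki and T.~Yanagida, Phys.\ Lett.\ B {\bf 291} (1992) 418.

\bibitem{walls}
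P.~Sikivie, Phys.\ Rev.\ Lett.\ {\bf 48} (1982) 1156;
A.~Vilenkin and A.~E.~Everett, Phys.\ Rev.\ Lett.\ {\bf 48} (1982) 1867.

\bibitem{network}
Q.~Lu, M.~Reece and Z.~Sun, arXiv:2312.07650; see also
{\it Axion strings and domain walls with global and local symmetries},
arXiv:2612.24423.

\bibitem{nMSSM}
C.~Panagiotakopoulos and K.~Tamvakis, hep-ph/9908351;
C.~Panagiotakopoulos and A.~Pilaftsis, hep-ph/0008268;
A.~Dedes, C.~Hugonie, S.~Moretti and K.~Tamvakis, hep-ph/0009125.

\bibitem{QCDaxion}
G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro,
arXiv:1511.02867.

\end{thebibliography}

\end{document}
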